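\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Basic notation and terminology}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\CA}{\mathscr{A}}
\newcommand{\CE}{\mathscr{E}}
\newcommand{\CJ}{\mathscr{J}}
\newcommand{\CL}{\mathscr{L}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\CN}{\mathscr{N}}
\newcommand{\CO}{\mathscr{O}}
\newcommand{\CT}{\mathscr{T}}
\newcommand{\CW}{\mathscr{W}}
\newcommand{\CX}{\mathscr{X}}
\newcommand{\CZ}{\mathscr{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bx}{\mathbf{x}}
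\newcommand{\orho}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lj}{lj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\UT}{UT}
\allowdisplaybreaks

\begin{document}

\title{Counting wild $p$-extensions of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $K$ is a global function field of characteristic $p$ and $G$ is a finite $p$-group, a conjecture of Darda and Yasuda predicts that the number of $G$-extensions of $K$ of height at most $B$ has order $B^{a}(\log B)^{b-1}$, where $a$ and $b$ come from the moduli space of local extensions. Assuming that the local counting series of the height converge beyond the exponent $a$, we prove this for every $K$ and every $G$, and we express the leading term as a sum of Euler products. In particular, we count weakly ramified extensions, and unitriangular extensions ordered by their last ramification jumps. Earlier asymptotic formulas were confined to abelian groups and to certain groups of class two over a rational function field.
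\end{abstract}

\maketitle

\section{Introduction}

The distribution of the extensions of a number field with a given Galois group $G$ is the subject of a conjecture of G. Malle \cite{Mal}, according to which the number of those with discriminant at most $B$ grows like $B^{a}(\log B)^{b-1}$. The exponents are read off from tame ramification, and so the conjecture says nothing about a function field whose characteristic divides $|G|$. There, a single place admits infinitely many kinds of ramification, and these move in algebraic families. A conjecture which takes this into account was proposed by R. Darda and T. Yasuda \cite[Conjecture~1.1]{DY1}, as part of a Batyrev--Manin conjecture for stacks. We are concerned with the case where $G$ is a $p$-group and $p$ is the characteristic.

Let $K$ be the function field of a smooth projective geometrically connected curve $X$ over $\F_{q}$, where $q$ is a power of $p$, and let $G \neq 1$ be a finite $p$-group. We write $\Gamma$, $D_{d}$ and $I$ for the Galois groups of the maximal $p$-extensions of $K$, $\F_{q^{d}}((t))$ and $\Fb((t))$, respectively. The set $M = \Hom(I,G)$ is an increasing union of constructible sets over $\F_{q}$ (see Section~\ref{sec:local}). For $y \in M$, let $\lj(y)$ be the last jump of its upper ramification filtration, with $\lj(1) = 0$. By a \emph{height} we mean a function $c \colon M \to \Z_{\geq 0} \cup \{\infty\}$, finite on some $y \neq 1$, which satisfies the following conditions.
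\begin{enumerate}
\item[(H1)] $c(1) = 0$, and $\lj(y)$ is at most a constant multiple of $c(y)$.
\item[(H2)] $c$ is invariant under conjugation by $G$, under the Frobenius map $\Fr$, and under changes of the uniformiser $t$.
\item[(H3)] For every integer $j$, the set $M_{j} = c^{-1}(j)$ is constructible.
\end{enumerate}
Examples are the discriminant exponent in a faithful permutation representation, and the function $|G| \lj$. We set
\begin{equation} \label{eq:a}
a = \sup_{j \geq 1,\ M_{j} \neq \emptyset} \frac{1 + \dim M_{j}}{j}.
\end{equation}
A homomorphism $x \colon D_{d} \to G$ restricts to an element of $M$, and hence $c(x)$ and $\lj(x)$ are defined. We say that $c$ is \emph{convergent} if it also satisfies the condition below.
\begin{enumerate}
\item[(H4)] There are $\alpha < a$ and $j_{0}$ such that, for all $d \geq 1$ and all $j \geq j_{0}$, at most $q^{\alpha dj}$ homomorphisms $x \colon D_{d} \to G$ have $c(x) = j$.
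\end{enumerate}
This says that the local counting series converge uniformly a little beyond $a$, and it prevents a single place from carrying most of the height. It implies that the supremum \eqref{eq:a} is attained, and only for finitely many $j$. For these $j$, we refer to the irreducible components of $M_{j}$ of dimension $aj-1$ as the \emph{critical components}. We let $b$ be the number of orbits of $G \times \langle \Fr \rangle$ on them.

The height of $\rho \colon \Gamma \to G$ is $\hgt(\rho) = \sum_{P} \deg(P)\, c(\rho_{P})$, where $P$ runs over the places of $K$ and $\rho_{P}$ is the restriction to a decomposition group. We call $\rho$ \emph{regular} if its restriction to the Galois group of $K\Fb$ is surjective, and denote by $\CN(n)$ the number of regular $\rho$ of height $n$. (Up to the factor $|G:Z(G)|$, this counts geometrically connected $G$-covers of $X$.) With $B = q^{n}$, and with the non-regular $\rho$ as the excluded thin set, the prediction of Darda and Yasuda reads
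\begin{equation} \label{eq:DY}
\sum_{m \leq n} \CN(m) \asymp q^{an} n^{b-1}.
\end{equation}
The class of heights for which this should hold is deliberately left open in \cite{DY1}.

Most of what is known concerns abelian groups, where class field theory applies. We refer to the work of T. Lagemann \cite{Lag}, N. Potthast \cite{Pot} and F. Gundlach \cite{Gun}, and to \cite{DY2}, where the conjecture is proved for abelian $G$ under suitable conditions on the height. The closest earlier results are due to F. Gundlach and B. Seguin \cite{GS1,GS2}. They prove an exact local-global principle when $K$ is rational, $G$ has nilpotency class at most two and the height is the last jump, and they deduce asymptotic formulas for several families of such groups. They also show that the exact principle fails for the discriminant, and they suggest in \cite{GS2} that a statistical version should hold in general. To our knowledge, no asymptotic formula was known for a group of class greater than two, or for a non-abelian group over a non-rational field.

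The aim of this paper is to prove such a statistical principle for every $K$, every $G$ and every convergent height. We shall obtain (Theorem~\ref{thm:main})
\[
\CN(n) = q^{an} \big( C_{0}(n)\, n^{b-1} + O(n^{b-2} (\log n)^{C}) \big),
\]
where $C_{0}$ is a periodic function given by a convergent sum of Euler products. This yields \eqref{eq:DY} as soon as one regular $\rho$ has finite height, which is automatic if $c$ is finite. There is no restriction on $p$, on $q$ or on the nilpotency class. We do not know whether the discriminant and the last jump satisfy (H4) for every $p$-group. In Section~\ref{sec:examples} we verify this purely local condition for several families of unbounded class.

To conclude this introduction, we indicate the method and its antecedents. Since $\Gamma$ is a free pro-$p$ group, we may prescribe $\rho$ freely on generators of the inertia groups; a parametrisation of this kind was used for nilpotent number fields by P. Koymans and C. Pagano \cite{KP}. The height also depends on the images of the Frobenius elements at the ramified places, and we must prove that all of these are jointly equidistributed. We work over a fixed quotient of $\rho$, as in \cite{ALWW}. We isolate an iterated commutator by means of the box inequality (see \cite{Gow}), in the spirit of A. Smith's treatment of higher R\'edei symbols \cite{Smi}. Cancellation then comes from rescaling the local parameters at a few places, and from choosing the generators of $\Gamma$ at random.

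\begin{notation}
Throughout the paper, all homomorphisms are continuous, and $c$ is a convergent height. Implied constants, and the constants $C$ (which may change from line to line), depend only on $K$, $G$ and $c$; so does the meaning of ``bounded''. We write $\EE$ for an average, $\wp$ for the Artin--Schreier map, $\WW$ for Witt vectors, and $\kappa_{d} = \F_{q^{d}}$. If $V$ is a group, $V^{(\CT)}$ is the set of maps $\CT \to V$ which are trivial almost everywhere. If $V$ is an $\F_{p}$-space, the \emph{hull} of $v \in \Fb \otimes V$ is the smallest subspace $V'$ with $v \in \Fb \otimes V'$; it is the image of the homomorphism $I \to V$ with Artin--Schreier class $v/t$.

The groups $\Gamma$ and $D_{d}$ are free pro-$p$ groups \cite[Section~6.1]{NSW}. A family converging to $1$ in such a group is a basis if and only if evaluation identifies $H^{1}(-,\F_{p})$ with the finitely supported functions on the family. A homomorphism to a finite $p$-group, or a cocycle in a finite module on which the group acts through a $p$-group, may be prescribed arbitrarily on a basis, provided that almost all values are trivial.

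The \emph{type} of $y \in M$ is the pair $\tau = (j,A)$, where $j = c(y)$ and $A$ is the normal closure of $y(I)$ in $G$. We write $j_{\tau}$ and $A_{\tau}$ for its entries, and $M_{\tau}$ for the set of elements of type $\tau$. A type with $1 \leq j_{\tau} < \infty$ is \emph{critical} if $\dim M_{\tau} = aj_{\tau}-1$. Finally, $N_{*}$ denotes the product of the subgroups $A_{\tau}$ over all critical types.
\end{notation}

\section{Local extensions} \label{sec:local}

We begin with explicit coordinates on $M$; they give a form of the moduli space of \cite{Har} (see also \cite{TY}). Let $\CJ$ be the augmentation ideal of $\F_{p}[G]$, so that $G$ is a subgroup of the algebra group $1+\CJ$. By \cite{Har,Kat}, $I$ is also the Galois group of the maximal $p$-extension of $\Fb(t)$ unramified outside $t = 0$, and we embed this extension in $\Fb((t^{-1}))$. Given a polynomial
\[
Y = 1 + \sum_{p \nmid i} y_{i} t^{-i}, \qquad y_{i} \in \Fb \otimes \CJ,
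\]
the equation $B^{(p)} = YB$ has a unique solution $B \in 1 + t^{-1}(\Fb \otimes \CJ)[[t^{-1}]]$. (Here, $B^{(p)}$ is obtained by raising the coordinates of $B$ in an $\F_{p}$-basis to the $p$th power.) Then $y(g) = B^{-1} g(B)$ is a homomorphism $I \to 1+\CJ$. By Artin--Schreier theory and induction along the powers of $\CJ$, every homomorphism arises from exactly one $Y$. We use the $y_{i}$ as coordinates on $M$. Conjugation by $G$ is linear in them, and $\Fr$ raises them to the $q$th power.

The coefficientwise $q^{d}$-power map of $\Fb((t^{-1}))$ determines a Frobenius element $\sigma \in D_{d}$. Thus a homomorphism $x \colon D_{d} \to G$ is the same thing as a pair $(y,f) \in M \times G$ with $\Fr^{d} y = f^{-1} y f$, where $f = x(\sigma)$. For $u \in \kappa_{d}^{\times}$, the substitution $t \mapsto u^{-1}t$ multiplies $y_{i}$ by $u^{i}$. It defines a homomorphism $x^{u}$ of the same type as $x$, with $x^{u}(\sigma) = x(\sigma)$.

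For $p \nmid i$, the characters $D_{d} \to \F_{p}$ with last jump at most $i$ restrict to a finite space of characters of the upper ramification subgroup $D_{d}^{i}$. We choose a dual basis $\CT_{d,i} \subseteq D_{d}^{i}$, and set $\CT_{d} = \bigcup_{i} \CT_{d,i}$. Then $\{\sigma\} \cup \CT_{d}$ is a basis of $D_{d}$, and the inertia subgroup is the closed normal subgroup generated by $\CT_{d}$.

\begin{lemma} \label{lem:jump}
Let $x$ be a ramified homomorphism from $D_{d}$ to a $p$-group of bounded order. Let $m$ be the largest $i$ with $x(\CT_{d,i}) \neq 1$, and let $m'$ be the largest $i$ with $y_{i} \neq 0$. Then $m \leq \lj(x) \ll m' \ll m$.
\end{lemma}

\begin{proof}
The first inequality is clear. The coordinates of $B$ are obtained by a bounded number of Artin--Schreier extensions whose right-hand sides have poles of order $O(m')$. Hence the different exponent, and with it $\lj(x)$, is $O(m')$.

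For the last inequality, suppose inductively that $y_{i} \equiv 0$ modulo $\CJ^{s}$ for all $i > C_{s}m$. By Lang's theorem, vectors fixed by the twisted Frobenius map $y \mapsto f \Fr^{d}(y) f^{-1}$ lift to fixed vectors. Thus $x$ modulo $\CJ^{s}$ has a lift $x'$ modulo $\CJ^{s+1}$ whose coordinates vanish in the same range, and $\lj(x') \ll m$. Modulo $\CJ^{s+1}$, the homomorphisms $x$ and $x'$ differ by a central character which kills $\CT_{d,i}$ for all $i > Cm$. This character has last jump at most $Cm$, and so its coordinates vanish for $i > Cm$.
\end{proof}

In particular, each $M_{j}$ lies in a coordinate space of dimension $O(j)$, and $a$ is finite. The image of $y$ and its ramification filtration are constructible functions of the coordinates. [Over an irreducible set of parameters, after a radicial base change, the generic cover has a smooth projective model. This model spreads out over a dense open subset on which the group and the filtration are constant, and noetherian induction applies.] Therefore the sets $M_{\tau}$ are constructible, and every critical component has a well-defined type.

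Let $\tau$ be critical, and let $N$ be a normal subgroup of $G$ containing $A_{\tau}$. For $f \in G$, we let $b_{\tau}(d,fN)$ be the average, over $g \in fN$, of the number of critical components $Z$ of type $\tau$ with $\Fr^{d}Z = g^{-1}Zg$. This is a class function on $G/N$. Its mean $b_{\tau}(d)$ is the number of $G$-orbits of such components which are fixed by $\Fr^{d}$. Consequently,
\begin{equation} \label{eq:zeta}
\exp \bigg( \sum_{\tau \text{ critical}}\ \sum_{d \geq 1} b_{\tau}(d) \frac{z^{dj_{\tau}}}{d} \bigg) = \zeta(z), \qquad \zeta(z) = \prod_{i=1}^{b} \frac{1}{1-z^{l_{i}}}.
\end{equation}
Here $i$ runs over the Frobenius orbits on the set of $G$-orbits of critical components, and $l_{i}$ is the length of the orbit multiplied by the corresponding value of $c$.

\begin{lemma} \label{lem:count}
There is $\eta > 0$ such that the following hold for all $d$, where $\tau = (j,A)$ is a type with $1 \leq j < \infty$.
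\begin{enumerate}
\item If $\tau$ is not critical, then $O(q^{d((a-\eta)j-1)})$ homomorphisms $x \colon D_{d} \to G$ have type $\tau$.
\item If $\tau$ is critical and $A \subseteq N$, then the number of $x$ of type $\tau$ with $x(\sigma) \in fN$ is $|N|\, q^{d(aj-1)} \big( b_{\tau}(d,fN) + O(q^{-d/2}) \big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $j$, this follows from (H4). For the finitely many remaining types, we note that $y \mapsto g \Fr^{d}(y) g^{-1}$ is the Frobenius map of a $\kappa_{d}$-structure on the coordinate space, and we apply the Lang--Weil estimate \cite{LW}.
\end{proof}

We next examine the rescalings $x^{u}$. Let $x \colon D_{d} \to G$ have critical type $\tau$ with $A_{\tau} \subseteq N$, and write $V = N/[N,N]$ additively. By Artin--Schreier--Witt theory, the induced map $\bar{x} \colon I \to V$ has a unique representative
\[
\sum_{p \nmid i} v_{i} [t]^{-i}, \qquad v_{i} \in \WW(\Fb) \otimes V.
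\]
Only boundedly many $i$ occur. Each $v_{i}$ is fixed by the diagonal action of $\sigma$, which acts on $V$ through conjugation by $x(\sigma)$. Hence, for $w \in \WW(\kappa_{d})$, the class $wv_{i}[t]^{-i}$ defines an equivariant homomorphism on the inertia subgroup of $D_{d}$. Let $\xi_{x,i}(w) \in V^{(\CT_{d})}$ be its restriction to $\CT_{d}$. This is additive in $w$, and
\begin{equation} \label{eq:scale}
\overline{x^{u}} = \sum_{i} \xi_{x,i}([u]^{i}) \quad \text{on } \CT_{d}.
\end{equation}
We abbreviate $\xi_{x} = \xi_{x,1}$, and let $v(x) \in \Fb \otimes V/pV$ be the reduction of $v_{1}$. We say that $x$ is \emph{generic} if the hull of $v(x)$ is the whole image of $x(I)$ in $V/pV$. In this case, if $w$ is a unit, the values of $\xi_{x}(w)$ modulo $p$ generate the image of $A_{\tau}$ as a $G$-module.

\begin{lemma} \label{lem:scale}
Let $\tau$ be a critical type, and let $N$ be a normal subgroup of $G$ containing $A_{\tau}$.
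\begin{enumerate}
\item Among the $x \colon D_{d} \to G$ of type $\tau$, the non-generic ones form a proportion $O(q^{-d})$.
\item If $x$ has type $\tau$ and $\chi$ is a character of $V^{(\CT_{d})}$, then
\[
\big| \EE_{u \in \kappa_{d}^{\times}}\, \chi(\overline{x^{u}}) \big| \leq \EE_{w \in \WW(\kappa_{d})}\, \chi(\xi_{x}(w)) + O(q^{-d/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a linear form $\lambda$ on $V/pV$, and consider those $x$ for which $\lambda \bar{x}$ has a given last jump $m \geq 1$. If $m = 1$, then $\lambda(v(x)) \neq 0$. If $m \geq 2$, the substitutions $t \mapsto t + \eps t^{m}$ with $\eps \in \kappa_{d}$ permute these $x$. They add $-m\eps\lambda(v_{m})$ to $\lambda(v(x))$, and $m\lambda(v_{m}) \neq 0$. So, for each $x$, at most one $\eps$ makes $\lambda(v(x))$ vanish. The assertion follows by summing over the boundedly many $\lambda$.

(2) Let $p^{e}$ be the exponent of $G$. There are $\beta_{i} \in \WW_{e}(\kappa_{d})$ such that $\chi(\xi_{x,i}(w)) = \exp(2\pi\sqrt{-1}\, \Tr(\beta_{i}w)/p^{e})$. If $\beta_{1} = 0$, the average on the right is $1$. Otherwise it is $0$, and we use the theorem of Kumar, Helleseth and Calderbank \cite{KHC}. It states that, for a non-zero polynomial $f = \sum_{i \leq m,\, p \nmid i} \beta_{i}U^{i}$, the sum of $\exp(2\pi\sqrt{-1}\, \Tr f([u])/p^{e})$ over $u \in \kappa_{d}$ has absolute value at most $p^{e-1}m\, q^{d/2}$. By \eqref{eq:scale}, this is the required bound.
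\end{proof}

\section{Global extensions} \label{sec:global}

In this section we state the main theorem, and reduce it to a comparison of $\CN(n)$ with a purely local count. For every place $P$ of degree $d$, we fix an $\F_{q}$-isomorphism $K_{P} \cong \kappa_{d}((t))$, and with it a point of $X(\Fb)$ above $P$. An $\Fb$-linear extension to separable closures gives a homomorphism $\iota_{P}$ from $D_{P} = D_{d}$ to $\Gamma$.

\begin{lemma} \label{lem:basis}
Let $\infty$ be a place of $K$. There are an integer $h \geq 0$, a set $\CE \subseteq \Gamma$ of $h+1$ elements, and partitions $\{\sigma\} \cup \CT_{\deg P} = \CE_{P} \sqcup \CT_{P}$, such that:
\begin{enumerate}
\item $\CE_{P} = \{\sigma\}$ for $P \neq \infty$, while $\CE_{\infty}$ consists of $\sigma$ and $h$ further elements;
\item $\CE \cup \bigcup_{P} \iota_{P}(\CT_{P})$ is a basis of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
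The family $\bigcup_{P} \iota_{P}(\CT_{\deg P})$ converges to $1$. Evaluation of characters on it is the natural map
\[
K/\wp K \longrightarrow \bigoplus_{P} K_{P}/(\CO_{P} + \wp K_{P}).
\]
Its cokernel is the cokernel of $\wp$ on the finite group $H^{1}(X,\CO_{X})$; let $h$ be its dimension. Its kernel is $H^{1}_{\text{\'et}}(X,\F_{p})$, which has dimension $h+1$ by the Artin--Schreier sequence. Since $X \setminus \{\infty\}$ is affine, the summand at $\infty$ maps onto the cokernel. We may therefore remove $h$ elements at $\infty$ so that evaluation becomes surjective, with the same kernel. It remains to choose $\CE$ dual to this kernel.
\end{proof}

For a regular homomorphism $\orho \colon \Gamma \to G/N_{*}$, we define the Euler product
\[
E_{\orho}(z) = \prod_{P} \bigg( \frac{1}{|N_{*}|} \sum_{x} (q^{-a}z)^{\deg(P)\, c(x)} \bigg),
\]
where $x \colon D_{P} \to G$ runs over the lifts of $\orho\iota_{P}$ with $c(x) < \infty$. We set
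\[
H(z) = |N_{*}|\, \zeta(z)^{-1} \sum_{\orho \text{ regular}} E_{\orho}(z).
\]
Our main result is the following.

\begin{theorem} \label{thm:main}
Let $K$ be a global function field of characteristic $p$, let $G$ be a non-trivial finite $p$-group, and let $c$ be a convergent height. Then $H(z)$ is holomorphic on a disc of radius greater than $1$, and
\begin{align*}
q^{-an} \CN(n) &= [z^{n}]\, \zeta(z)H(z) + O(n^{b-2}(\log n)^{C}) \\ &= C_{0}(n)\, n^{b-1} + O(n^{b-2}(\log n)^{C}),
\end{align*}
where $C_{0} \geq 0$ is periodic with mean value $H(1)/((b-1)!\, l_{1} \cdots l_{b})$. Moreover, $H(1) > 0$ if $c$ is finite, or if $N_{*} = G$, or if some regular $\rho$ has finite height. In these cases, \eqref{eq:DY} holds.
\end{theorem}

Let $n$ be large, and let $L = (\log n)^{3}$. A \emph{datum} of height $n$ is a family $\bx = (x_{P})_{P \in S}$ of homomorphisms $x_{P} \colon D_{P} \to G$, where $S$ is a finite set of places containing $\infty$, each $x_{P}$ with $P \neq \infty$ is ramified, and $\sum_{P} \deg(P)\, c(x_{P}) = n$. We denote the set of these data by $\CX_{n}$. A place $P \in S$ is \emph{large} if $\deg P > L$ and $x_{P}$ has critical type. A critical type is \emph{abundant} in $\bx$ if it occurs at more than $k_{0}$ large places, where $k_{0}$ is the nilpotency class of $G$. We write $N(\bx)$ for the product of the $A_{\tau}$ over the abundant types, and set $\CX_{n,N} = \{ \bx \in \CX_{n} \colon N(\bx) = N \}$.

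Given $\bx$ and $e \in G^{\CE}$, let $\rho_{e,\bx} \colon \Gamma \to G$ be the homomorphism which agrees with $e$ on $\CE$, agrees with $x_{P}$ on $\iota_{P}(\CT_{P})$ for $P \in S$, and kills the rest of the basis. Let $\Sigma = \{(P,\eps) \colon P \in S,\ \eps \in \CE_{P}\}$, let $s = |\Sigma| = |S|+h$, and define
\[
\delta(e,\bx) = \big( \rho_{e,\bx}(\iota_{P}\eps)\, x_{P}(\eps)^{-1} \big)_{(P,\eps) \in \Sigma} \in G^{\Sigma}.
\]
The homomorphisms $\Gamma \to G$ of height $n$ correspond bijectively to the pairs $(e,\bx)$ with $\delta(e,\bx) = 1$.

For a normal subgroup $N$ and a set $\CX \subseteq \CX_{n}$, we let $\CM_{N}(\CX)$ be the sum of $|N|^{-s}$ over all pairs $(e,\bx)$ such that $\bx \in \CX$, $\delta(e,\bx) \in N^{\Sigma}$, and $\rho_{e,\bx}$ is regular modulo $N$. Grouping these pairs according to $\orho = \rho_{e,\bx} \bmod N$, we obtain
\begin{equation} \label{eq:model}
\CM_{N}(\CX) = \sum_{\orho \text{ regular}}\ \sum_{\bx} |N|^{1-|S|}.
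\end{equation}
Here $\bx \in \CX$ runs over the data such that $\orho$ is unramified outside $S$ and $x_{P}$ lifts $\orho\iota_{P}$ for all $P \in S$. In particular,
\begin{equation} \label{eq:euler}
\CM_{N_{*}}(\CX_{n}) = q^{an}\, [z^{n}]\, \zeta(z)H(z).
\end{equation}
We can now state the local-global principle.

\begin{theorem} \label{thm:compare}
Let $K$, $G$ and $c$ be as in Theorem~\ref{thm:main}. Then
\[
\CN(n) = \sum_{N \trianglelefteq G} \CM_{N}(\CX_{n,N}) + O(q^{an}/n).
\]
\end{theorem}

Sections~\ref{sec:cocycles} and~\ref{sec:proof} are devoted to its proof. Here we show how it implies Theorem~\ref{thm:main}. We need the Chebotarev theorem in the form given by Weil's Riemann hypothesis. If $\orho \colon \Gamma \to G/N$ is regular, $A_{\tau} \subseteq N$ and $m = 1 + \sum_{P} \deg(P) \lj(\orho\iota_{P})$, then
\begin{equation} \label{eq:cheb}
\sum_{P} b_{\tau}(d,\orho\iota_{P}(\sigma)) = \frac{q^{d}}{d} \big( b_{\tau}(d) + O(mq^{-d/2}) \big),
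\end{equation}
where $P$ runs over the places of degree $d$ at which $\orho$ is unramified.

\begin{lemma} \label{lem:upper}
Let $n$ be large, and let $N$ be a normal subgroup of $G$.
\begin{enumerate}
\item We have $\sum_{\bx \in \CX_{n}} 2^{|S|} \ll q^{an}n^{C}$.
\item Let $\CX'$ be the set of $\bx \in \CX_{n}$ such that $N(\bx) \subseteq N$ and some critical type is not abundant. Then $\CM_{N}(\CX') \ll q^{an} n^{b-2} (\log n)^{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard device (compare \cite{HT}). If the numbers $f_{m} \geq 0$ are bounded and $\exp(\sum_{m} f_{m}z^{m}/m) = \sum_{m} F_{m}z^{m}$, then
\begin{equation} \label{eq:HT}
nF_{n} = \sum_{m \leq n} f_{m}F_{n-m} \ll \exp \Big( \sum_{m \leq n} f_{m}/m \Big).
\end{equation}
We give a local homomorphism $x$ at $P$ the weight $(q^{-a}z)^{\deg(P) c(x)}$. By Lemma~\ref{lem:count}, the generating series of the sum in (1) is majorised coefficientwise by a constant multiple of such an exponential. This proves (1).

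For (2), fix the set $\Theta$ of abundant types. Let $S_{1}$ consist of the large places with type in $\Theta$, and let $S_{0} = S \setminus S_{1}$. In \eqref{eq:model}, $\orho$ is unramified on $S_{1}$. Hence $(x_{P})_{P \in S_{0}}$ determines $\orho$ up to the boundedly many choices of its values on $\CE$. For each such $\orho$, Lemma~\ref{lem:count} and \eqref{eq:cheb} (with $m \ll n$) majorise the weighted series of the possible $(x_{P})_{P \in S_{1}}$ by
\[
\exp \bigg( \sum_{\tau \in \Theta} \sum_{d > L} \big( b_{\tau}(d) + Cnq^{-d/2} \big) \frac{z^{dj_{\tau}}}{d} \bigg),
\]
which does not depend on $\orho$.

We count the families $(x_{P})_{P \in S_{0}}$ freely. They have boundedly many large places, so we may give each large place of $S_{0}$ an additional weight $1/\log n$, at the cost of a factor $(\log n)^{C}$. Altogether, we obtain a majorant $(\log n)^{C} \exp(\sum f_{m}z^{m}/m)$ with bounded $f_{m}$. Since $\Theta$ omits a critical type, the places of $S_{1}$ contribute at most $(b-1)\log n + O(1)$ to $\sum_{m \leq n} f_{m}/m$. The non-critical types and the large places of $S_{0}$ contribute $O(1)$, and the places of degree at most $L$ contribute $O(\log L)$. The result follows from \eqref{eq:HT}.
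\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:compare}]
Lemma~\ref{lem:upper}(2) applies to $\CX_{n,N}$ when $N \neq N_{*}$, and to $\CX_{n} \setminus \CX_{n,N_{*}}$ when $N = N_{*}$. Together with \eqref{eq:euler}, this gives the first formula.

Now choose $\eta' > 0$ such that $3\eta' \leq \eta$ and $\eta' j_{\tau} \leq 1/4$ for all critical $\tau$, and let $|z| \leq q^{\eta'}$. Fix a regular $\orho \colon \Gamma \to G/N_{*}$, and let $m$ be as in \eqref{eq:cheb}. If $\orho$ is unramified at a place $P$ of degree $d$, then by Lemma~\ref{lem:count} the factor of $E_{\orho}$ at $P$ is
\[
\exp \Big( q^{-d} \sum_{\tau} b_{\tau}(d,\orho\iota_{P}(\sigma))\, z^{dj_{\tau}} \Big) \big( 1 + O(q^{-d(1+\eta'')}) \big)
\]
for a fixed $\eta'' > 0$. By \eqref{eq:zeta} and \eqref{eq:cheb}, the product of these factors, divided by $\zeta(z)$, extends holomorphically to $|z| < q^{\eta'}$. It is positive at $z = 1$, and its absolute value is
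\[
\ll \exp \Big( C \sum_{d} \min(1,mq^{-d/2})\, q^{d/4} \Big) \leq \exp(Cm^{1/2}).
\]

If $\orho$ is ramified at $P$, then every lift of $\orho\iota_{P}$ has non-critical type. A family of lifts at the ramified places determines $\orho$ up to boundedly many choices. If its total height is $n'$, then $m \ll 1+n'$ by (H1), and so $\exp(Cm^{1/2}) \ll q^{\eta' n'}$. By Lemma~\ref{lem:count}(1), the series $\sum_{\orho} |E_{\orho}(z)/\zeta(z)|$ is therefore dominated by a multiple of
\[
\prod_{P} \Big( 1 + Cq^{-\deg P} \sum_{j \geq 1} q^{-(\eta-2\eta') j \deg P} \Big) < \infty.
\]
Thus $H$ is holomorphic for $|z| < q^{\eta'}$. The poles of $\zeta$ are roots of unity, they have order at most $b$, and the pole at $1$ has order exactly $b$. This gives the second formula and the mean value of $C_{0}$.

Finally, all terms of $H(1)$ are non-negative, and the term of $\orho$ is positive if every $\orho\iota_{P}$ has a lift of finite height. This holds if $N_{*} = G$, or if $\orho$ comes from a regular $\rho$ of finite height. A regular $\rho$ always exists, because we may send elements of some $\iota_{P}(\CT_{P})$ to generators of $G$; and it has finite height if $c$ is finite.
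\end{proof}

\section{Cocycles with one auxiliary place} \label{sec:cocycles}

The proof of Theorem~\ref{thm:compare} will be reduced to a linear problem, which we solve first. Throughout the section, $\Delta$ is a $p$-group of bounded order, $W$ is an $\F_{p}[\Delta]$-module of bounded dimension, and $v \in \Fb \otimes W$ is a vector whose hull generates $W$ as a module. Further, $S'$ is a finite set of places containing $\infty$, and $\theta \colon \Gamma \to \Delta$ is a surjection which is unramified outside $S'$ and satisfies
\begin{equation} \label{eq:cond}
\sum_{Q \in S'} \deg(Q) \big( 1 + \lj(\theta\iota_{Q}) \big) \ll n.
\end{equation}
We call a place $P \notin S'$ \emph{admissible} if $v$ is fixed by the diagonal action of $\iota_{P}(\sigma)$. In this case, for $w \in \kappa_{\deg P}$, the Artin--Schreier class $wv/t$ defines an equivariant homomorphism $\xi(w)$ from the inertia subgroup of $D_{P}$ to $W$. If $w \neq 0$, its values on $\CT_{P}$ generate $W$ as a module.

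The following lemma is proved by the usual duality argument of Poitou--Tate type.

\begin{lemma} \label{lem:dual}
Let $\theta$, $W$, $v$ and $S'$ be as above. There is a set of $O(C^{|S'|}n)$ exceptional places, not depending on the choice of the $\iota_{P}$, with the following property. Let $P$ be admissible and not exceptional. Then every element of $\bigoplus_{Q \in S'} H^{1}(D_{Q},W)$ is the restriction of a class in $H^{1}(\Gamma,W)$ which is unramified outside $S' \cup \{P\}$, and whose restriction to the inertia subgroup at $P$ is of the form $\xi(w)$.
\end{lemma}

\begin{proof}
Let $K'$ be the fixed field of $\ker\theta$. Let $\CL$ be the $\F_{p}$-space of differentials of $K'$ which are fixed by the Cartier operator and regular outside $S'$. These are logarithmic, so they have at most simple poles, with residues in $\F_{p}$. Moreover, the natural map from $\Fb \otimes \CL$ to the differentials of $K'\Fb$ is injective. If $g_{X}$ is the genus of $X$, the residues show that $\dim \CL^{\Delta} \leq |S'| + g_{X}$. All composition factors of $W$ are trivial, and hence $|\Hom_{\Delta}(W,\CL)| \ll C^{|S'|}$.

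Let $\omega \in \Hom_{\Delta}(W,\CL)$ be non-zero. The submodule $\ker\omega$ does not contain the hull of $v$, and so $\omega(v)$ is a non-zero differential of $K'\Fb$. By \eqref{eq:cond} and the Hurwitz formula, it has $O(n)$ zeros. We declare $P$ to be exceptional if it lies below a zero of one of these differentials.

Let $\CW$ be the $K$-space of Galois invariants in $K^{\mathrm{sep}} \otimes W$, let $\CW_{Q}$ be its completions, and let $\CW_{\mathbb{A}}$ be its group of adeles. Then $H^{1}(\Gamma,W) = \CW/\wp\CW$, and similarly at each place. For $Q \notin S'$, let $\Lambda_{Q} \subseteq \CW_{Q}$ be the lattice of elements with integral coordinates; these represent unramified classes. Put $\Lambda_{Q} = 0$ for $Q \in S'$. It is enough to prove that
\begin{equation} \label{eq:adele}
\CW_{\mathbb{A}} = \CW + \wp\CW_{\mathbb{A}} + \prod_{Q} \Lambda_{Q} + \kappa_{\deg P}\, v/t,
\end{equation}
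where the last summand is placed at $P$.

The right-hand side is an open subgroup, because $\wp\CW_{Q}$ is open. If it is proper, it is killed by a non-trivial continuous character. By adelic duality, this character is given by $\sum_{Q} \Tr \Res_{Q} \langle \omega, \cdot \rangle$ for a non-zero equivariant map $\omega$ from $W$ to the differentials of $K'$. Since the character kills $\wp\CW_{\mathbb{A}}$, the values of $\omega$ are fixed by the Cartier operator. Since it kills the $\Lambda_{Q}$, they are regular outside $S'$. Since it kills the last summand of \eqref{eq:adele}, the differential $\omega(v)$ vanishes at a point above $P$. Hence $P$ is exceptional, a contradiction.
\end{proof}

This lemma controls cohomology classes, whereas we shall need cocycles which vanish on prescribed elements of the basis. To pass from one to the other, we choose the basis at random. Let $R$ be the closed normal subgroup of $\Gamma$ generated by all the $\iota_{P}(\CT_{P})$; it acts trivially on the constants. We replace each $\iota_{P}$ by $\gamma_{P}\iota_{P}\gamma_{P}^{-1}$ and each $\eps \in \CE$ by $\gamma_{\eps}\eps$, where the $\gamma$'s are independent and Haar distributed in $R$. The characters which kill all the $\iota_{P}(\CT_{P})$ also kill $R$, and so the new family is again a basis as in Lemma~\ref{lem:basis}. We call it a \emph{random basis}.

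Suppose now that $\theta$ is defined by assigning fixed values to the members of the random basis, and that it always satisfies the conditions above. If $P$ is admissible, let $\phi_{w} \colon \Gamma \to W$ be the cocycle which equals $\xi(w)$ on $\iota_{P}(\CT_{P})$ and vanishes on the rest of the basis.

\begin{proposition} \label{prop:linear}
Let $\lambda_{Q,\eps}$, for $Q \in S'$ and $\eps \in \CE_{Q}$, be linear forms on $W$ which are not all zero. Choose a random basis and, independently, a uniformly distributed place $P$ of large degree $d$. Then the probability that $P$ is admissible and that
\[
\ell(w) = \sum_{Q,\eps} \lambda_{Q,\eps} \big( \phi_{w}(\iota_{Q}\eps) \big)
\]
vanishes for all $w \in \kappa_{d}$ is $O(C^{|S'|} n q^{-d/2})$.
\end{proposition}

\begin{proof}
Given the basis, $P$ is exceptional with probability $O(C^{|S'|} n\, d q^{-d})$. Suppose that $P$ is admissible and not exceptional, and let $R_{\theta} = R \cap \ker\theta$. We modify the basis once more, conjugating $\iota_{Q}$ by $r_{Q}$ for $Q \in S'$ and multiplying $\eps \in \CE$ on the left by $r_{\eps}$, where the $r$'s are independent and Haar distributed in $R_{\theta}$. This changes neither $\theta$ nor $\iota_{P}$. Since the set of bases giving a fixed $\theta$ is stable under these modifications, the distribution of the basis is also unchanged. It therefore suffices to show that $\ell = 0$ with probability at most $q^{-d}$ with respect to the $r$'s.

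Using the unmodified basis, let $\CZ$ be the finite $\F_{p}$-space of triples $(\phi,(m_{Q})_{Q \in S'},w)$, with $\phi \colon \Gamma \to W$ a cocycle, $m_{Q} \in W$ and $w \in \kappa_{d}$, such that:
\begin{enumerate}
\item $\phi$ equals $\xi(w)$ on $\iota_{P}(\CT_{P})$, and vanishes on $\iota_{Q}(\CT_{Q})$ for $Q \notin S' \cup \{P\}$;
\item for $Q \in S'$, the cocycle $\phi_{Q}(g) = \phi(g) + (1-g)m_{Q}$ vanishes on $\iota_{Q}(\CT_{Q})$.
\end{enumerate}
Define a linear form on $\CZ$ by $\Lambda = \sum_{Q,\eps} \lambda_{Q,\eps}(\phi_{Q}(\iota_{Q}\eps))$. A cocycle of $D_{Q}$ which vanishes on $\CT_{Q}$ may take arbitrary values on $\CE_{Q}$. Hence Lemma~\ref{lem:dual} shows that $\Lambda \neq 0$.

For $r \in R_{\theta}$, we have
\[
\phi(rgr^{-1}) = \phi(g) + (1-g)\phi(r) \quad \text{and} \quad \phi(rg) = \phi(r) + \phi(g).
\]
Thus the cocycle $\phi_{w}$ of the modified basis belongs to the unique triple with last entry $w$ for which $\phi(r_{Q}) = m_{Q}$ and $\phi(r_{\eps}) = -\phi(\eps)$ for all $Q$ and $\eps$. The value of $\Lambda$ on this triple is $\ell(w)$. Now take any triple with $w \neq 0$. The restriction of $\phi$ to $R_{\theta}$ is a homomorphism whose image is a submodule containing $\xi(w)(\CT_{P})$, and so it is surjective. Hence the triple is selected with probability exactly $|W|^{-|S'|-|\CE|}$.

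Let $\psi$ be a non-trivial character of $\F_{p}$, and let $\CZ_{0}$ be the subspace $w = 0$ of $\CZ$. As $\psi(\Lambda)$ sums to zero over $\CZ$, we obtain
\[
\EE_{r} \sum_{w \neq 0} \psi(\ell(w)) = -|W|^{-|S'|-|\CE|} \sum_{\CZ_{0}} \psi(\Lambda) \leq 0.
\]
Since $\ell$ is additive, the probability that $\ell = 0$ equals $\EE_{r} \EE_{w} \psi(\ell(w))$, which is at most $q^{-d}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:compare}} \label{sec:proof}

We first describe how a homomorphism depends on its values at $k$ places. Let $N$ be a normal subgroup of $G$ with lower central series $N = N_{1} \supseteq N_{2} \supseteq \cdots$. Let $\fn = \bigoplus_{i} N_{i}/N_{i+1}$ be its graded Lie ring, on which $G/N$ acts. Let $P_{1}, \ldots, P_{k}$ be distinct places, let $\rho_{\emptyset} \colon \Gamma \to G$ be trivial on each $\iota_{P_{i}}(\CT_{P_{i}})$, and let $\orho$ be its reduction modulo $N$. Suppose given $y_{i} \in N^{(\CT_{P_{i}})}$, with reductions $\bar{y}_{i}$ modulo $N_{2}$. For $J \subseteq [k] = \{1,\ldots,k\}$, let $\rho_{J}$ be obtained from $\rho_{\emptyset}$ by assigning the values $y_{i}$ on $\iota_{P_{i}}(\CT_{P_{i}})$ for all $i \in J$.

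Let $\widetilde{\fn} = \fn[T_{1},\ldots,T_{k-1}]/(T_{1}^{2},\ldots,T_{k-1}^{2})$. We define $\theta \colon \Gamma \to G/N \times \Aut(\widetilde{\fn})$ on the basis as follows. For $i < k$ and $\beta \in \CT_{P_{i}}$, the element $\iota_{P_{i}}(\beta)$ goes to $(1, 1 + T_{i} \ad \bar{y}_{i}(\beta))$. Every other member $g$ of the basis goes to $\orho(g)$, together with its action on $\fn$. These values generate a $p$-group of bounded order. Let $\phi \colon \Gamma \to \widetilde{\fn}$ be the cocycle which equals $\bar{y}_{k}$ on $\iota_{P_{k}}(\CT_{P_{k}})$ and vanishes on the rest of the basis, and let
\[
\mu(g) \in N_{k}/N_{k+1}
\]
be the coefficient of $T_{1} \cdots T_{k-1}$ in $\phi(g)$. We note that $\mu$ depends on $\rho_{\emptyset}$ only through $\orho$.

\begin{lemma} \label{lem:collect}
Let the notation be as above. Then $\mu(g)$ is additive in each of $\bar{y}_{1}, \ldots, \bar{y}_{k}$, and there is a group word $\Psi$, depending only on $k$, such that
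\[
\rho_{[k]}(g) \equiv \mu(g)\, \Psi \big( (\rho_{J}(g))_{J \neq [k]} \big) \pmod{N_{k+1}}
\]
for all $g \in \Gamma$. Similarly, the coefficient of $\prod_{i \in J} T_{i}$ in $\theta(g)$ is additive in each $\bar{y}_{i}$ with $i \in J$, and does not depend on the others.
\end{lemma}

\begin{proof}
By continuity, we may assume that $g$ is a word in the basis. Number from left to right the letters of $g$ which come from $P_{1}, \ldots, P_{k}$, and say that the $j$th of them has colour $i$ if it comes from $P_{i}$. Let $\nu_{j} \in N$ be its value under $\rho_{[k]}$, conjugated by the value under $\rho_{\emptyset}$ of the preceding part of $g$. Then $\rho_{J}(g)\rho_{\emptyset}(g)^{-1}$ is the ordered product of the $\nu_{j}$ with colour in $J$. Likewise, $\theta(g)$ acts as the ordered product of the operators $1 + T_{i} \ad \bar{\nu}_{j}$, over the letters of colour $i < k$, followed on the right by $\orho(g)$. This proves the last assertion, and the cocycle identity gives
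\begin{equation} \label{eq:mu}
\mu(g) = \sum [\bar{\nu}_{j_{1}},[\bar{\nu}_{j_{2}}, \ldots, [\bar{\nu}_{j_{k-1}},\bar{\nu}_{j_{k}}] \ldots ]].
\end{equation}
The sum is over all $j_{1} < \cdots < j_{k}$ of distinct colours such that $j_{k}$ has colour $k$. Thus $\mu(g)$ is additive in each $\bar{y}_{i}$.

Now regard the $\nu_{j}$ as free generators of a free group, and let $\nu$ be their ordered product. Let $\pi_{i}$ be the endomorphism which kills the generators of colour $i$, and put $\nabla_{i}(x) = x\, \pi_{i}(x)^{-1}$. The element $\nu^{*} = \nabla_{1} \cdots \nabla_{k}(\nu)$ is $\nu$ multiplied on the right by a fixed word in the images of $\nu$ under non-empty products of the $\pi_{i}$. So it suffices to show that $\nu^{*}$ lies in the $k$th term of the lower central series, and that its class is given by \eqref{eq:mu}.

We use the Magnus expansion $\nu_{j} \mapsto 1+X_{j}$ (see \cite[Chapter~5]{MKS}). Every $\pi_{i}$ kills $\nu^{*}$, and so every monomial of $\nu^{*}-1$ involves all $k$ colours. Hence $\nu^{*}$ lies in the $k$th term, and we may compute its part of degree $k$ modulo monomials with a repeated colour. In this quotient,
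\[
\nabla_{k}(\nu) = 1 + \sum_{j \text{ of colour } k} \Big( \prod_{j' < j} (1 + \ad X_{j'}) \Big) X_{j}.
\]
Each further $\nabla_{i}$ simply deletes from the sum the monomials which do not involve the colour $i$. What remains is the expression \eqref{eq:mu}.
\end{proof}

We shall also use the box inequality, which follows from $m$ applications of the Cauchy--Schwarz inequality (see \cite{Gow}). Let $\Phi, f_{1}, \ldots, f_{m}$ be functions of $m$ independent variables $z_{1}, \ldots, z_{m}$, all bounded by $1$ in absolute value, and suppose that $f_{i}$ does not depend on $z_{i}$. Then
\begin{equation} \label{eq:box}
|\EE\, \Phi f_{1} \cdots f_{m}|^{2^{m}} \leq \EE_{z^{(0)},z^{(1)}} \prod_{o \in \{0,1\}^{m}} \mathcal{C}^{|o|}\, \Phi \big( z_{1}^{(o_{1})}, \ldots, z_{m}^{(o_{m})} \big),
\end{equation}
where $\mathcal{C}$ denotes complex conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
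We divide the argument into four steps.

\emph{Step 1: reduction to a character sum.} By Lemma~\ref{lem:upper}(1), we may discard on both sides the data with $|S| > (\log n)^{2}$. Let $N = N(\bx)$. If $\delta(e,\bx) = 1$, then $\rho_{e,\bx}$ is regular if and only if it is regular modulo $N$. Indeed, in the latter case the normal closure of its geometric image contains $N$, and hence is $G$; and a proper subgroup of a $p$-group has proper normal closure.

For a character $\chi$ of $(N_{k}/N_{k+1})^{\Sigma}$, let $\chi^{\circ}$ be the function on $G^{\Sigma}$ which equals $\chi$ on $N_{k}^{\Sigma}$ and vanishes elsewhere. Then $\chi^{\circ}(g\delta) = \chi(g)\chi^{\circ}(\delta)$ for $g \in N_{k}^{\Sigma}$, and
\[
1_{\delta = 1} - |N|^{-s}\, 1_{\delta \in N^{\Sigma}} = \sum_{k=1}^{k_{0}} |N_{k}|^{-s} \sum_{\chi \neq 1} \chi^{\circ}(\delta).
\]
We order the places of $S$ in all possible ways, with $\infty$ first, and fix the list of their degrees and types. This list determines $N$ and the positions of the large places, and it identifies $\Sigma$ with a fixed set. Neither side of the theorem depends on the basis, by \eqref{eq:model} and (H2), and the same is true after discarding data as above. So we may average over a random basis.

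Fix $k$ and $\chi \neq 1$. Let $F = \chi^{\circ}(\delta(e,\bx))$ if $\orho = \rho_{e,\bx} \bmod N$ is regular, and let $F = 0$ otherwise. We claim that the average of $F$, over the random basis and over the pairs $(e,\bx)$ with the given list, is
\begin{equation} \label{eq:claim}
\ll C^{s} \big( C^{s} n q^{-L/2} \big)^{1/2^{k+1}}.
\end{equation}
There are at most $k_{0}|G|^{s}$ characters, and we have $s \leq (\log n)^{2}+h$ and $L = (\log n)^{3}$. Thus \eqref{eq:claim} and Lemma~\ref{lem:upper}(1) imply the theorem.

\emph{Step 2: the choice of variables.} We distinguish two cases.
\begin{enumerate}
\item[(A)] $\chi$ has a non-trivial component $\chi_{0}$ at a large place $P_{0}$ of abundant type. We let $\lambda_{0}$ be a power of $\chi_{0}$ of order $p$.
\item[(B)] There is no such place. We take a power of $\chi$ of order $p$, and let $\lambda_{0}$ be one of its non-trivial components.
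\end{enumerate}
We regard $\lambda_{0}$ as a non-zero linear form on the part of degree $k$ of $\fn/p\fn$. This Lie algebra is generated by the images $\fa_{\tau}$ of the $A_{\tau}$ in degree one, for $\tau$ abundant. Hence there are abundant types $\tau_{1}, \ldots, \tau_{k}$ such that
\begin{equation} \label{eq:nonzero}
\lambda_{0} \big( [\fa_{\tau_{1}},[\fa_{\tau_{2}}, \ldots, [\fa_{\tau_{k-1}},\fa_{\tau_{k}}] \ldots ]] \big) \neq 0.
\end{equation}
We select $k$ distinct positions in the list, other than that of $P_{0}$, which are occupied by large places of these types. We denote the places by $P_{1}, \ldots, P_{k}$, their degrees by $d_{i}$, and their local homomorphisms by $x_{i}$.

Replacing $x_{i}$ by $x_{i}^{u_{i}}$ and averaging over $u_{i} \in \kappa_{d_{i}}^{\times}$ does not change the average of $F$. By Lemma~\ref{lem:scale}(1), we may then assume that all the $x_{i}$ are generic, with an error $O(q^{-L})$. We now fix $e$, all the local homomorphisms, and all the places except $P_{k}$ and, in case (A), $P_{0}$. We let these one or two places vary uniformly among all places of their degree, and put $F = 0$ if two places coincide. Here and below, coincidences have probability $O(sq^{-L/2})$, which is admissible in \eqref{eq:claim}.

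For a given basis, $\orho$ does not depend on $P_{0}$, $P_{k}$ or the $u_{i}$. Its image is generated by the assigned values, so it does not depend on the basis either. We may assume that $\orho$ is surjective, as otherwise $F = 0$. Moreover, $F = 0$ unless
\begin{equation} \label{eq:frob}
\orho(\iota_{P_{k}}\sigma) = x_{k}(\sigma)N,
\end{equation}
a condition which involves only the basis and $P_{k}$.

\emph{Step 3: the box inequality.} Fix the basis and $P_{k}$, subject to \eqref{eq:frob}. We apply Lemma~\ref{lem:collect}, taking $y_{i}$ to be the restriction of $x_{i}^{u_{i}}$ to $\CT_{P_{i}}$. We split $F$ according to the values of $\rho_{J}(\iota_{Q}\eps)$, for all $J \neq [k]$ and $(Q,\eps) \in \Sigma$. Recall that $x_{i}^{u_{i}}(\sigma)$ does not depend on $u_{i}$. Hence $F$ is a sum of at most $C^{s}$ terms, each of which is
\[
\chi \big( (\mu(\iota_{Q}\eps))_{(Q,\eps) \in \Sigma} \big)
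\]
multiplied by functions, bounded by $1$, which omit one of the $u_{i}$.

In case (B), we apply \eqref{eq:box} to the variables $u_{1}, \ldots, u_{k}$. We set $S' = S \setminus \{P_{k}\}$ and $\widetilde{\chi} = \chi$; the component of $\chi$ at $P_{k}$ is trivial. In case (A), we apply \eqref{eq:box} to the variables $P_{0}, u_{1}, \ldots, u_{k}$. The function $\mu$ does not depend on $P_{0}$, because $\orho$ does not. Therefore the factors with $Q \neq P_{0}$ omit the variable $P_{0}$, and we may take $\Phi = \chi_{0}(\mu(\iota_{P_{0}}\sigma))$. If $P_{0}'$ is the second copy of $P_{0}$, we set $S' = (S \setminus \{P_{k}\}) \cup \{P_{0}'\}$. We let $\widetilde{\chi}$ have components $\chi_{0}$ at $P_{0}$ and $\chi_{0}^{-1}$ at $P_{0}'$, and trivial components elsewhere.

In both cases, the function
\[
\mathcal{B}(\bar{y}_{1},\ldots,\bar{y}_{k}) = \widetilde{\chi} \big( (\mu(\iota_{Q}\eps))_{Q \in S',\, \eps \in \CE_{Q}} \big)
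\]
is a character in each variable, and $P_{k} \notin S'$. The right-hand side of \eqref{eq:box} is
\[
\mathcal{I} = \EE_{u,u'}\, \mathcal{B} \Big( \overline{x_{1}^{u_{1}}} - \overline{x_{1}^{u_{1}'}}, \ldots, \overline{x_{k}^{u_{k}}} - \overline{x_{k}^{u_{k}'}} \Big) \geq 0,
\]
further averaged over $P_{0}$ and $P_{0}'$ in case (A). By Jensen's inequality, it remains to prove the following, for fixed $P_{0} \neq P_{0}'$ in case (A). If we put $\mathcal{I} = 0$ when \eqref{eq:frob} fails, then the average of $\mathcal{I}$ over the basis and $P_{k}$ is $O(C^{s}nq^{-L/2})$.

The average over one pair $(u_{i},u_{i}')$ is the squared absolute value of an average to which Lemma~\ref{lem:scale}(2) applies. Using this for one variable after another, we get
\[
\mathcal{I} \leq \EE_{w}\, \mathcal{B} \big( \xi_{x_{1}}(w_{1}), \ldots, \xi_{x_{k}}(w_{k}) \big) + O(q^{-L/2}).
\]
This average is the proportion of $(w_{1},\ldots,w_{k-1})$ for which the resulting character of $w_{k}$ is trivial. It can only increase when $\widetilde{\chi}$ is replaced by a power. We replace it by a power $\lambda$ of order $p$ which has $\lambda_{0}$ as a component. From now on, we reduce $\widetilde{\fn}$, $\theta$ and $\phi$ modulo $p$, and take $w_{i} \in \kappa_{d_{i}}$.

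\emph{Step 4: reduction to the linear problem.} Let $\CA$ be the set of $(w_{1},\ldots,w_{k-1})$ for which the character of $w_{k}$ is trivial. Let $\CA'$ be the subset on which the coefficient of $\prod_{i \in J} T_{i}$ in $\theta(\iota_{P_{k}}\sigma)$ vanishes for every non-empty $J$. We claim that $|\CA| \ll |\CA'|$ (compare the correlation inequalities of \cite{Lov}). Indeed, let us impose these conditions one at a time. By Lemma~\ref{lem:collect}, at each stage the fibres of our set in any coordinate direction are subgroups or empty. The condition for $J$ is additive in any $w_{i}$ with $i \in J$, and takes values in a group of bounded order. So it retains a proportion $\gg 1$ of every fibre in that direction.

The tuples with a zero entry form a proportion $O(q^{-L})$ of all tuples. Fix a tuple with non-zero entries. It suffices to show that, with probability $O(C^{s}nq^{-L/2})$ over the basis and $P_{k}$, this tuple lies in $\CA'$ and \eqref{eq:frob} holds. We apply Proposition~\ref{prop:linear} with $P = P_{k}$, $\Delta = \theta(\Gamma)$ and $v = v(x_{k})$, taking for $W$ the submodule of $\widetilde{\fn}/p\widetilde{\fn}$ generated by the hull of $v$. Let us check its hypotheses.

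The homomorphism $\theta$ is defined by values on the basis which do not depend on $P_{k}$, and it is unramified outside $S'$. For $Q \in S' \cap S$, it kills $\iota_{Q}(\CT_{\deg Q,i})$ whenever $i > \max(C,\lj(x_{Q}))$. Thus \eqref{eq:cond} follows from Lemma~\ref{lem:jump} and (H1).

The members of the basis which do not come from $P_{1}, \ldots, P_{k-1}$ act through $\orho$, and their images generate $G/N$. Hence $W$ is stable under $G/N$, and it contains $\fa_{\tau_{k}}$ because $x_{k}$ is generic. For $i < k$, it is also stable under $T_{i} \ad y$ for all values $y$ of $\xi_{x_{i}}(w_{i})$. These values generate the $G$-module $\fa_{\tau_{i}}$, and so $W$ is stable under $T_{i} \ad \fa_{\tau_{i}}$. It follows that $W$ contains $T_{1} \cdots T_{k-1} [\fa_{\tau_{1}},[\ldots,\fa_{\tau_{k}}]]$. Let $\lambda_{Q,\eps}$ be the component of $\lambda$ at $(Q,\eps)$, applied to the part of degree $k$ of the coefficient of $T_{1} \cdots T_{k-1}$. By \eqref{eq:nonzero}, these forms are not all zero on $W$.

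Finally, if the tuple lies in $\CA'$ and \eqref{eq:frob} holds, then $\iota_{P_{k}}(\sigma)$ acts on $\fn/p\fn$ as $x_{k}(\sigma)$. Hence it fixes $v$, and $P_{k}$ is admissible. The cocycle $\phi$ is then $\phi_{w_{k}}$, and membership of $\CA$ means that $\ell = 0$. Proposition~\ref{prop:linear} now gives the required bound. This proves \eqref{eq:claim}, and with it Theorems~\ref{thm:compare} and~\ref{thm:main}.
\end{proof}

\section{The unitriangular groups and other examples} \label{sec:examples}

In this section we verify (H4) for several natural heights. We write $|G| = p^{r}$, and let $\rk(G)$ be the largest rank of an elementary abelian subgroup of $G$.

\begin{lemma} \label{lem:crude}
Let $l \geq 0$. Then at most $p^{r} q^{dr(\lfloor l \rfloor - \lfloor l/p \rfloor)}$ homomorphisms $x \colon D_{d} \to G$ satisfy $\lj(x) \leq l$.
\end{lemma}

\begin{proof}
Two such homomorphisms which agree modulo a central subgroup of order $p$ differ by a character with last jump at most $l$. There are $p\, q^{d(\lfloor l \rfloor - \lfloor l/p \rfloor)}$ such characters, and we use induction on $r$.
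\end{proof}

Condition (H4) is trivially true if $c$ takes only finitely many values. Thus Theorem~\ref{thm:main} applies to every $p$-group if we bound the local jumps and order the extensions by, say, their discriminant. We work out the case of \emph{weakly ramified} extensions, that is, those with $\lj \leq 1$ at every place.

\begin{theorem} \label{thm:weak}
Let $G$ be a non-trivial finite $p$-group generated by elements of order $p$, and let $b$ be the number of conjugacy classes of elementary abelian subgroups of rank $\rk(G)$. Then the number of weakly ramified regular $G$-extensions of $K$ whose branch locus has degree at most $n$ is
\[
\asymp q^{(1+\rk(G))n}\, n^{b-1}.
\]
\end{theorem}

\begin{proof}
Let $c(y) = 1$ if $\lj(y) = 1$, and $c(y) = \infty$ if $\lj(y) > 1$. If $\lj(y) \leq 1$, then $y(I)$ is elementary abelian. For an elementary abelian subgroup $A$, the set of $y \colon I \to A$ with $\lj(y) \leq 1$ has exactly $q^{d \rk(A)}$ points over $\kappa_{d}$, for all $d$. Hence it has dimension $\rk(A)$, and a single component of that dimension. The critical components therefore correspond to the subgroups $A$ of maximal rank, and are fixed by $\Fr$. This gives the stated values of $a$ and $b$.

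It remains to see that one such extension exists. For this, we apply Theorem~\ref{thm:main} to the height which equals $1$ when $\lj(y) = 1$ and $|y(I)| = p$, and is infinite on all other $y \neq 1$. For this height $N_{*} = G$, and so $H(1) > 0$.
\end{proof}

We next consider the last jump, that is, the integer-valued height $c = |G| \lj$. We put $a' = |G|a$, which is the exponent with respect to $\sum_{P} \deg(P) \lj(\rho_{P})$. By Lemma~\ref{lem:crude}, this height is convergent as soon as
\begin{equation} \label{eq:gap}
a' > r(1-1/p).
\end{equation}
We need a special case of V. Abrashkin's description of the ramification filtration \cite{Abr1,Abr2}. Let $G$ have exponent $p$ and class $k_{0} < p$, and let $\mathfrak{g}$ be its Lie algebra. Nilpotent Artin--Schreier theory attaches distinct homomorphisms $D_{d} \to G$ to the elements $y/t$, for $y \in \kappa_{d} \otimes \mathfrak{g}$. If $y \neq 0$, the last jump is the largest of the numbers $1 + \sum_{i \geq 1} m_{i}p^{-i}$ for which
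\[
\cdots \big( \ad y^{(1/p^{2})} \big)^{m_{2}} \big( \ad y^{(1/p)} \big)^{m_{1}} y \neq 0.
\]
In particular, it is at most $l_{0} = 1 + (k_{0}-1)/p$.

\begin{proposition} \label{prop:lj}
The last jump is a convergent height in each of the following cases.
\begin{enumerate}
\item $1 + \rk(G) > r(1-1/p)$. This includes the groups $\UT_{m}(\F_{2^{f}})$, and the Sylow $2$-subgroups of $Sp_{2m}(\F_{2^{f}})$ and of the symmetric groups.
\item $G$ has exponent $p$ and class $k_{0}$, where $2 \leq k_{0} < p$ and $r(k_{0}-2) \leq p$. This includes all groups of exponent $p$ and class two.
\end{enumerate}
\end{proposition}

\begin{proof}
The weakly ramified homomorphisms show that $a' \geq 1+\rk(G)$, and so (1) implies \eqref{eq:gap}. The $2$-groups listed satisfy $\rk(G) \geq r/2$: they contain elementary abelian subgroups of ranks $f\lfloor m^{2}/4 \rfloor$, $fm(m+1)/2$ and (in degree $m$) $\lfloor m/2 \rfloor$, respectively.

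In case (2), there are at least $q^{dr}$ homomorphisms with last jump at most $l_{0}$, and hence $a' \geq (r+1)/l_{0}$. Since $r(1-1/p)l_{0} < r + r(k_{0}-2)/p \leq r+1$, we again have \eqref{eq:gap}.
\end{proof}

For large $p$, the exponents for the unitriangular groups can be found explicitly. For $m = 3$ we recover the exponent $4p/(p+1)$ obtained in \cite{GS1} over a rational function field.

\begin{theorem} \label{thm:UT}
Let $m \geq 3$, let $p \geq m^{3}$, and let $r = m(m-1)/2$. Then the number of regular $\UT_{m}(\F_{p})$-extensions of $K$ with $\sum_{P} \deg(P) \lj(\rho_{P}) \leq n$ is $\asymp q^{a'n}$, where
\[
a' = \frac{p(r+1)}{p+m-2}.
\]
\end{theorem}

\begin{proof}
Here $k_{0} = m-1$, and Proposition~\ref{prop:lj}(2) applies. The polynomial map $(y,y') \mapsto (\ad y)^{m-2}y'$ on strictly upper-triangular matrices is non-zero. Since its degree in $y$ is less than $p$, it remains non-zero after the substitution $y' = y^{(p)}$. Hence all but $O(q^{d(r-1)})$ of the above $q^{dr}$ homomorphisms have last jump exactly $l_{0}$.

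By Lemma~\ref{lem:crude}, at most $|G|q^{dr}$ homomorphisms have last jump less than $2$. By the Lang--Weil estimate, the components in this range have dimension at most $r$, and each $G$-orbit of components of dimension $r$ accounts for $(1+o(1))|G|q^{dr}$ homomorphisms when $d$ is sufficiently divisible. So there is exactly one such orbit, and it has last jump $l_{0}$.

For the other components with last jump $l < 2$, we have $(1+\dim)/l \leq r$. For $l \geq 2$, Lemma~\ref{lem:crude} gives $(1+\dim)/l \leq r+1/2$. Since $p > (2r+1)(m-2)$, both bounds are smaller than $(r+1)/l_{0}$. Thus $a' = (r+1)/l_{0}$ and $b = 1$, and the result follows from Theorem~\ref{thm:main}.
\end{proof}

Finally, we give a family of examples for the discriminant.

\begin{proposition}
Let $G$ be a $p$-subgroup of the symmetric group $S_{m}$ which contains a $p$-cycle (for instance, a Sylow $p$-subgroup, if $m \geq p$). Then the discriminant exponent of the associated \'etale algebra of degree $m$ is a convergent height.
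\end{proposition}

\begin{proof}
The weakly ramified homomorphisms onto the group generated by a $p$-cycle form a family of dimension $1$ with discriminant exponent $2(p-1)$. Hence $a \geq 1/(p-1)$.

Now let $e \leq m$ be a positive multiple of $p$. By Serre's computation \cite{Ser}, the Eisenstein polynomials over $\kappa_{d}((t))$ which define a given totally ramified extension $E$ of degree $e$ and discriminant exponent $j$ have relative measure $q^{-d(j-e+1)}/|\Aut E|$. In each of them, the $e(1-1/p)$ coefficients whose index is prime to $p$ have valuation at least $j/e-1$. It follows that there are at most $q^{d(j/p+C)}$ such extensions. Summing over residue degrees and over the factors of an \'etale algebra, we see that at most $j^{m}q^{d(j/p+C)}$ homomorphisms $D_{d} \to G$ have discriminant exponent $j \geq 1$. Thus (H4) holds for any $\alpha$ strictly between $1/p$ and $1/(p-1)$.
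\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr1} V. Abrashkin, \emph{Ramification filtration of the Galois group of a local field}, Amer. Math. Soc. Transl. Ser. 2 \textbf{166} (1995), 35--100.

\bibitem{Abr2} V. Abrashkin, \emph{Ramification filtration via deformations}, arXiv:1701.02207.

\bibitem{ALWW} B. Alberts, R. J. Lemke Oliver, J. Wang and M. M. Wood, \emph{Inductive methods for counting number fields}, arXiv:2501.18574.

\bibitem{DY1} R. Darda and T. Yasuda, \emph{The Batyrev--Manin conjecture for DM stacks II}, arXiv:2502.07157.

\bibitem{DY2} R. Darda and T. Yasuda, \emph{Counting torsors for wild abelian groups}, arXiv:2505.12784.

\bibitem{Gow} W. T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. \textbf{166} (2007), 897--946.

\bibitem{Gun} F. Gundlach, \emph{Multivariate counting of wild abelian extensions}, arXiv:2607.27364.

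\bibitem{GS1} F. Gundlach and B. Seguin, \emph{Counting two-step nilpotent wildly ramified extensions of function fields}, arXiv:2502.18207.

\bibitem{GS2} F. Gundlach and B. Seguin, \emph{Lifts of unramified twists and local-global principles}, arXiv:2603.15544.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{Har} D. Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra \textbf{8} (1980), 1095--1122.

\bibitem{Kat} N. M. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier \textbf{36} (1986), 69--106.

\bibitem{KP} P. Koymans and C. Pagano, \emph{On Malle's conjecture for nilpotent groups}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 310--354.

\bibitem{KHC} P. V. Kumar, T. Helleseth and A. R. Calderbank, \emph{An upper bound for Weil exponential sums over Galois rings and applications}, IEEE Trans. Inform. Theory \textbf{41} (1995), 456--468.

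\bibitem{Lag} T. Lagemann, \emph{Distribution of Artin--Schreier--Witt extensions}, J. Number Theory \textbf{148} (2015), 288--310.

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Lov} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019), Paper No. 7.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{Mal} G. Malle, \emph{On the distribution of Galois groups, II}, Experiment. Math. \textbf{13} (2004), 129--135.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Pot} N. Potthast, \emph{On the asymptotics of elementary-abelian extensions of local and global function fields}, Trans. Amer. Math. Soc. (2026).

\bibitem{Ser} J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 1031--1036.

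\bibitem{Smi} A. Smith, \emph{$2^{\infty}$-Selmer groups, $2^{\infty}$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

\bibitem{TY} F. Tonini and T. Yasuda, \emph{Moduli of formal torsors II}, arXiv:1909.09276.

\end{thebibliography}

\end{document}
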